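\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bo}[1]{\boldsymbol{#1}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\dist}{dist}

\title[Linear relations on the Legendre family]{Linear relations on the Legendre family:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
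\subjclass[2020]{11G05 - 11G50 - 14K05}

\begin{document}

\begin{abstract}
Barroero and Capuano proved that $n$ independent points of the Legendre curve $Y^2=X(X-1)(X-\lambda)$, with coordinates algebraic over $\Q(\lambda)$, acquire two independent relations under only finitely many specializations. We give a short proof of their theorem. Apart from textbook facts on heights and elliptic functions, it consists of estimating one determinant, by the product formula and by the maximum principle, and of one differentiation. It uses no point counting, transcendence theory or Arakelov geometry.
\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $n\geq 2$. Throughout, $E_\lambda$ stands for the Legendre curve
$$
Y^2=X(X-1)(X-\lambda).
$$
In \cite{MZ10} and \cite{MZ12}, Masser and Zannier established that two independent points of $E_\lambda$, with coordinates algebraic over $\C(\lambda)$, become torsion together for only finitely many values of $\lambda$. In \cite{BC16}, Barroero and Capuano passed from two points to any number of points, when everything is defined over $\Qbar$. The purpose of this article is to give a simpler proof of their result, which reads as follows.

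\begin{theorem}[\cite{BC16}, Theorem 1.1]\label{mainthm}
Consider an irreducible curve $\cC\subseteq\mathbb{A}^{2n+1}$ over $\Qbar$, and write $x_1,y_1,\dots,x_n,y_n,\lambda$ for its coordinate functions. Assume that $\lambda$ is not constant and that the $P_j=(x_j,y_j)$ are points of $E_\lambda$ which satisfy no non-trivial relation
$$
a_1P_1+\dots+a_nP_n=O,\qquad a_1,\dots,a_n\in\Z,
$$
identically on $\cC$. Then the set of $\bo{c}\in\cC(\C)$, with $\lambda(\bo{c})\neq0,1$, at which two independent relations of this form hold is finite.
\end{theorem}

We know of two earlier methods of proof. The one in \cite{BC16} follows the Pila--Zannier strategy. It combines o-minimal point counting with a functional transcendence theorem of Bertrand \cite{Bertrand}, Silverman's height bound \cite{Sil83}, and estimates of Masser and David for relations, small heights and torsion. The counting step can also be taken from Habegger and Pila \cite{HP}.

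Later, in \cite{DM24}, DeMarco and Mavraki proved a stronger statement, of Bogomolov type. Building on \cite{DM20}, and through it on Silverman's study of the variation of local heights, they attach an adelically metrized $\R$-divisor to each real linear combination of the $P_j$. They then use Moriwaki's arithmetic Hodge index theorem \cite{Moriwaki} to reduce to a comparison of curvature measures. Finally, they show that such a measure determines the linear combination up to sign, by a method of Andr\'e, Corvaja and Zannier \cite{ACZ} and again by Bertrand's theorem.

Our outline is due to DeMarco and Mavraki: infinitely many exceptional points give a limiting plane $W\subseteq\R^n$ of relations, and one compares the measures attached to the vectors of $W$. What we contribute is an elementary treatment of the two difficult steps.

The first step is to show that these measures are proportional. For an integer vector $\bo{a}$ close to $W$, the abscissa of $a_1P_1+\dots+a_nP_n$ is a rational function of large degree whose values at the exceptional points have bounded height. From its powers we build a determinant. The product formula says that this determinant is not very small, while the maximum principle says that it is very small if too many conjugates lie in one disc. This determines the limit distribution of the conjugates, once for each direction in $W$. Only the ultrametric inequality is used at the finite places, and the singular fibers are never examined.

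The second step is to reach a contradiction. The density attached to $\bo{w}\in W$ is essentially $|\theta_{\bo{w}}|^2$, for a function $\theta_{\bo{w}}$ that depends $\R$-linearly on $\bo{w}$. Using three vectors of $W$, rather than two, we find that the quotient of two such functions is the constant $\pm i$. This is impossible, because both satisfy the same conjugate-linear differential equation. This local remark takes the place of functional transcendence.

Several of the devices we use come from elsewhere. The zero estimate for our determinant is that of Laurent's interpolation determinants \cite{Laurent}. Deducing equidistribution from the product formula for a discriminant is classical, see \cite{Bilu}, and determinants of specially chosen bases of sections appear in work of Looper \cite{Looper}. The analytic part is a relative of the equidistribution of Fekete points \cite{BBW}, for which local density bounds are used in \cite{LO}. Proposition \ref{propequi} belongs to the same family as the much more general equidistribution theorems of \cite{Yuan}, \cite{Kuhne}, \cite{YZ} and \cite{Gauthier}, and what it gives in our situation is contained in Theorem 1.4 of \cite{DM24}; its interest lies in the proof. Replacing varying relations by a fixed approximation is an idea found in Viada's work \cite{Viada}. The function $\theta_{\bo{w}}$ is the coefficient of a form studied in \cite{ACZ} and \cite{UU}, and its differential equation is due to Mok and To \cite{MT}; see also \cite{MN}.

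Besides the definition of the Weil height and the classical theory of the functions $\wp$, $\vartheta$ and $\lambda$, we quote three standard facts on heights. They are stated in \eqref{degree}, \eqref{zimmer} and \eqref{quasi}. Since we argue by compactness, we obtain no bound for the number of exceptional points.

We regard $\Qbar$ as a subfield of $\C$. We write $h$ for the absolute logarithmic Weil height and $\|\cdot\|$ for the Euclidean norm. The symbols $\gamma,\gamma_1,\gamma_2,\ldots$ stand for positive constants.

\section{The Zilber--Pink context}

This section is not needed for the proof. Geometrically, $\cC$ is a curve in the $n$-th fibered power of the Legendre scheme, and two independent relations cut out a flat subgroup scheme of codimension 2. A curve is not expected to meet a subvariety of codimension 2, so Theorem \ref{mainthm} is an instance of the Zilber--Pink conjectures; see \cite{Zannier} for an account of these. As explained in Section 2 of \cite{BC16}, a base change extends it to powers of any non-isotrivial elliptic scheme over a curve defined over $\Qbar$.

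Much more is now known. Curves in general abelian schemes are treated in \cite{BC20}, and subvarieties of higher dimension in recent work of Barroero, Capuano, Ge and Tropeano \cite{BCGT}. Both papers rely on point counting. On the side of equidistribution, K\"uhne \cite{KuhneRBC} proved the relative Bogomolov conjecture for fibered products of elliptic curves, with the help of monodromy and of the mixed Ax--Schanuel theorem.

\section{Determinants and the distribution of conjugates}\label{secdet}

No elliptic curve appears in this section. Let $k\subseteq\C$ be a number field and let $B$ be a smooth, geometrically irreducible curve over $k$, closed in some affine space. For $t\in B(\Qbar)$, let $\mu_t$ be the uniform probability measure on the set of conjugates of $t$ over $k$. Convergence of measures on $B(\C)$ is tested on continuous functions with compact support.

Let $t_1,t_2,\ldots$ be distinct points of $B(\Qbar)$ of bounded height, and suppose that the $\mu_{t_l}$ converge to a measure $\mu$. Convergence can always be achieved by passing to a subsequence. For $T>1$, the proportion of conjugates of $t_l$ with a coordinate of absolute value greater than $T$ is at most $[k:\Q]h(t_l)/\log T$. The other conjugates lie in a compact subset of $B(\C)$ depending only on $T$. Hence
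\begin{equation}\label{mass}
\mu(B(\C))=1.
\end{equation}

By a \emph{coordinate disc} we mean an open subset of $B(\C)$ identified with a disc in $\C$ by a holomorphic coordinate. On it, $dA$ is the Lebesgue measure and $\Delta$ is the Laplacian.

\begin{definition}
Let $(f_N)$ be a sequence of non-constant functions in $k(B)$, of degrees $d_N$. A smooth real function $\psi$ on a coordinate disc $U$ is a \emph{potential} of $(f_N)$ if there are holomorphic maps $F_N=(F_{N,0},F_{N,1}):U\to\C^2\setminus\{0\}$ with $f_N=F_{N,1}/F_{N,0}$, such that $d_N^{-1}\log\|F_N\|$ tends to $\psi$ uniformly on $U$.
\end{definition}

For the rest of the section we fix a sequence $(f_N)$, with $d_N\to\infty$, and make two assumptions.
\begin{enumerate}
\item[(A)] There is a $\gamma$ such that, for each $N$, we have $h(f_N(t_l))\leq\gamma$ for all $l$ large enough in terms of $N$.
\item[(B)] $B(\C)$ is covered by coordinate discs $U$, on each of which $(f_N)$ has a potential $\psi=\psi_U$.
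\end{enumerate}

\begin{proposition}\label{propequi}
On each of the discs in \textup{(B)} we have $\mu=\frac{1}{2\pi}\Delta\psi\,dA$.
\end{proposition}

The proof comes at the end of the section, after a construction and two lemmas. Asymptotic notation refers to $N\to\infty$, and we abbreviate
$$
f=f_N,\qquad (F_0,F_1)=F_N,\qquad d=d_N,\qquad D=d^2.
$$

The field $\C(B)$ has degree $d$ over $\C(f)$. Consider the $\C(f)$-span of the monomials of degree at most $j$ in the affine coordinates of $B$. If it does not grow when $j$ is replaced by $j+1$, then it is stable under multiplication by the coordinates, and so it is all of $\C(B)$. Therefore $\C(B)$ has a basis $M_1=1,M_2,\dots,M_d$ over $\C(f)$ consisting of monomials of degree less than $d$. The $D$ entries of the vector
$$
s=\left(M_\alpha f^\beta\right)_{1\leq\alpha\leq d,\ 0\leq\beta<d}
$$
lie in $k(B)$ and are linearly independent over $\C$. They define a morphism $B\to\mathbb{P}^{D-1}$. On a disc $U$ as in (B), this morphism is represented by the nowhere vanishing holomorphic vector $S=(M_\alpha F_0^{d-1-\beta}F_1^\beta)$. Uniformly on compact subsets of $U$ we have $1\leq\max_\alpha|M_\alpha|\leq e^{O(d)}$, and thus
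\begin{equation}\label{growth}
\log\|S\|=(d-1)\log\|F_N\|+O(d)=D\psi+o(D).
\end{equation}

For $p_1,\dots,p_D\in B(\C)$, choose unit vectors $v_1,\dots,v_D\in\C^D$ representing their images in $\mathbb{P}^{D-1}$, and set
$$
\Phi(p_1,\dots,p_D)=|\det(v_1,\dots,v_D)|.
$$
The first lemma is a lower bound for $\Phi$.

\begin{lemma}\label{lemlower}
For each $N$ there are points $u_1,\dots,u_D$ in $\{t_l:l\geq N\}$, defined over a finite Galois extension $L$ of $k$, such that
$$
\frac{1}{[L:k]}\sum_{\sigma\in\Gal(L/k)}\log\Phi(u_1^\sigma,\dots,u_D^\sigma)\geq-o(D^2).
$$
\end{lemma}

\begin{proof}
Consider the $t_l$, with $l\geq N$, that are not poles of $f$ and satisfy $h(f(t_l))\leq\gamma$. By (A) there are infinitely many. A non-trivial linear combination of the entries of $s$ has finitely many zeros, so the corresponding vectors $s(t_l)$ span $\C^D$. We can therefore choose $u_1,\dots,u_D$ among these points with
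$$
\delta=\det\left(s(u_1),\dots,s(u_D)\right)\neq0.
$$
As points of projective space, the $s(u_j)$ have height at most $d\,h(u_j)+d\,h(f(u_j))=O(d)$.

Let $L$ be a finite Galois extension of $k$ over which the $u_j$ are defined. For a place $v$ of $L$, put $\Phi_v=|\delta|_v/\prod_j\|s(u_j)\|_v$, using the Euclidean norm at the infinite places and the maximum norm at the finite ones. By the product formula for $\delta$,
$$
\sum_v\frac{[L_v:\Q_v]}{[L:\Q]}\log\Phi_v\geq-\sum_{j=1}^D\left(h(s(u_j))+\tfrac12\log D\right)\geq-O(d^3).
$$
Hadamard's inequality and the ultrametric inequality give $\Phi_v\leq1$ for all $v$, so we may discard any terms on the left. We write the archimedean part as a sum over the embeddings of $L$ in $\C$, each with weight $1/[L:\Q]$, and keep only those that fix $k$. What remains is the average in the statement divided by $[k:\Q]$. Since $d^3=o(D^2)$, the lemma follows.
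\end{proof}

In the second lemma we compare this with an upper bound.

\begin{lemma}\label{lemupper}
Let $U$ be a disc as in \textup{(B)}, let $b>0$, and let $V\subseteq U$ be an open set on which $\Delta\psi\leq2b$. Then $\mu\leq\frac{b}{\pi}\,dA$ on $V$.
\end{lemma}

\begin{proof}
Take a closed disc in $V$, and translate the coordinate $z$ so that it is given by $|z|\leq r$. Fix $R>1$ such that the disc $|z|\leq Rr$ still lies in $V$, and put
$$
c=b\,\frac{R^2-1}{2\log R},\qquad \phi(z)=\max\{r^2-|z|^2,0\}.
$$
We extend $\phi$ by zero to $B(\C)$. We claim that, uniformly in $p_1,\dots,p_D\in B(\C)$,
\begin{equation}\label{upper}
\frac{\log\Phi(p_1,\dots,p_D)}{cD^2\log R}\leq\frac{cr^4}{2}-\frac1D\sum_{j=1}^D\phi(p_j)+o(1).
\end{equation}

We may assume that $\Phi=\Phi(p_1,\dots,p_D)$ is not zero, and that the points lying in $|z|<r$ are $p_1,\dots,p_m$, where $0\leq m\leq D$. Let $z_1,\dots,z_m$ be their coordinates and let $Q=\sum_{j=1}^m|z_j|^2$. The function
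$$
G(\zeta)=\det\left(S(\zeta z_1),\dots,S(\zeta z_m),v_{m+1},\dots,v_D\right)
$$
is holomorphic near $|\zeta|\leq R$. Expand its first $m$ columns by the Taylor series of $S$. A term in which two columns involve the same Taylor coefficient is zero, so $G$ vanishes at $0$ to order at least $0+1+\dots+(m-1)=\binom m2$. Moreover, $\frac b2|z|^2-\psi(z)$ is subharmonic on $V$. It follows that
$$
g(\zeta)=\log\left|\zeta^{-\binom m2}G(\zeta)\right|+D\sum_{j=1}^m\left(\frac b2|\zeta z_j|^2-\psi(\zeta z_j)\right)
$$
is subharmonic near $|\zeta|\leq R$. By \eqref{growth}, together with Hadamard's inequality for the second line,
\begin{align*}
g(1)&=\log\Phi+\frac b2DQ+o(D^2),\\
g(\zeta)&\leq-\frac{m^2}{2}\log R+\frac b2R^2DQ+o(D^2)\qquad\text{for }|\zeta|=R.
\end{align*}
The maximum principle now gives
$$
\frac{\log\Phi}{\log R}\leq-\frac{m^2}{2}+cDQ+o(D^2).
$$
We have $Q=mr^2-\sum_{j=1}^D\phi(p_j)$ and $-\frac12m^2+cDr^2m\leq\frac12(cDr^2)^2$, so \eqref{upper} follows.

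Apply \eqref{upper} to the tuples $(u_1^\sigma,\dots,u_D^\sigma)$ of Lemma \ref{lemlower} and average over $\sigma$. We obtain
$$
\frac1D\sum_{j=1}^D\int\phi\,d\mu_{u_j}\leq\frac{cr^4}{2}+o(1).
$$
Each $u_j$ is some $t_l$ with $l\geq N$, so the left side tends to $\int\phi\,d\mu$ as $N\to\infty$. We then let $R\to1$, so that $c\to b$, and find
$$
\int\phi\,d\mu\leq\frac{br^4}{2}=\frac b\pi\int\phi\,dA.
$$

This holds for every closed disc in $V$. Let $K_r=\phi/\int\phi\,dA$, and let $\chi\geq0$ be continuous with compact support in $V$. For small $r$, integrating against $\chi$ over the center of the disc gives $\int(\chi*K_r)\,d\mu\leq\frac b\pi\int\chi\,dA$. As $r\to0$, the convolution $\chi*K_r$ tends uniformly to $\chi$, and the lemma is proved.
\end{proof}

It remains to compare total masses.

\begin{proof}[Proof of Proposition \ref{propequi}]
Let $\omega=\pi^{-1}(1+|x|^2)^{-2}dA(x)$ be the Fubini--Study form on $\mathbb{P}^1(\C)$, which has mass 1. Then $\nu_N=d_N^{-1}f_N^*\omega$ is a probability measure on $B(\C)$. On a disc $U$ as in (B) it equals $(2\pi d_N)^{-1}\Delta\log\|F_N\|\,dA$, and so it tends to $\frac1{2\pi}\Delta\psi\,dA$ in the sense of distributions. These limits are therefore non-negative and agree on overlaps. They define a measure $\nu$ on $B(\C)$, and a partition of unity shows that $\nu(B(\C))\leq1$.

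Given $\epsilon>0$, each point of $U$ has a neighborhood on which $\Delta\psi\leq2b\leq\Delta\psi+\epsilon$ for some $b>0$. Thus Lemma \ref{lemupper} gives $\mu\leq\nu+\frac{\epsilon}{2\pi}dA$ on $U$, and hence $\mu\leq\nu$. By \eqref{mass}, the two measures are equal.
\end{proof}

\section{Theta functions and elliptic logarithms}\label{seclog}

We now construct sequences of functions that satisfy (B). Let $\cC$ be as in Theorem \ref{mainthm}; we may take it to be closed. Let $k$ be a number field over which it is defined. Choose a non-zero $\rho\in k[T]$ that vanishes at $0$, at $1$, and at the values of $\lambda$ at the singular points of $\cC$ and at the zeros of $d\lambda$. From now on, $B$ is the part of $\cC$ where $\rho(\lambda)\neq0$. It is smooth, it omits only finitely many points of $\cC$, and the extra coordinate $1/\rho(\lambda)$ makes it closed in $\mathbb{A}^{2n+2}$.

For $\bo{a}\in\Z^n$, put $P_{\bo{a}}=a_1P_1+\dots+a_nP_n$. If $\bo{a}\neq0$, this point is not identically $O$, and we denote its abscissa by $x_{\bo{a}}\in k(B)$. The N\'eron--Tate height over the function field of $B$ gives a positive definite quadratic form $q$ on $\R^n$ such that
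\begin{equation}\label{degree}
\deg x_{\bo{a}}=q(\bo{a})+O(1)\qquad\text{for }\bo{a}\in\Z^n\setminus\{0\}.
\end{equation}
Indeed, Theorem III.4.3 of \cite{Sil94} gives a positive semidefinite form with this property. Since the $j$-invariant of $E_\lambda$ is not constant and the $P_{\bo{a}}$ are distinct, Theorem III.5.4 of \cite{Sil94} says that $\deg x_{\bo{a}}$ lies below any given bound for only finitely many $\bo{a}$. So $q$ cannot vanish on a line, as it would then be bounded on the integer vectors within distance $\sqrt n$ of that line.

Next we recall the uniformization of the Legendre family. For $\tau$ in the upper half-plane $\HH$, let $\wp(z,\tau)$ be the Weierstrass function of $\Z+\Z\tau$, and let $e_1,e_2,e_3$ be its values at $\frac12,\frac\tau2,\frac{1+\tau}2$. The modular function $\lambda(\tau)=(e_3-e_2)/(e_1-e_2)$ is an unramified covering $\HH\to\C\setminus\{0,1\}$. The formulas
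$$
X(z,\tau)=\frac{\wp(z,\tau)-e_2}{e_1-e_2},\qquad Y(z,\tau)=\frac{\wp'(z,\tau)}{2(e_1-e_2)^{3/2}}
$$
give group isomorphisms $\C/(\Z+\Z\tau)\to E_{\lambda(\tau)}(\C)$ that vary holomorphically with $\tau$.

As $d\lambda$ has no zero on $B$, we can use $\tau$ as a coordinate near any point of $B(\C)$. We cover $B(\C)$ by discs $U$ in such coordinates, relatively compact in $\HH$, and so small that $P_1,\dots,P_n$ have holomorphic elliptic logarithms $z_1(\tau),\dots,z_n(\tau)$ near the closure of $U$. For $\bo{w}\in\R^n$, define on $U$
$$
z_{\bo{w}}=w_1z_1+\dots+w_nz_n,\qquad
\theta_{\bo{w}}=\frac{dz_{\bo{w}}}{d\tau}-\frac{\im z_{\bo{w}}}{\im\tau}.
$$
Both functions depend $\R$-linearly on $\bo{w}$.

\begin{lemma}\label{lempotential}
Let $\bo{w}\in\R^n\setminus\{0\}$, and let $\bo{a}_N=N\bo{w}+O(1)$ be integer vectors. Then the degrees of the functions $f_N=x_{\bo{a}_N}$, taken for $N$ large, tend to infinity. On each disc $U$, the sequence $(f_N)$ has the potential
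$$
\psi=\frac{2\pi}{q(\bo{w})}\,\frac{(\im z_{\bo{w}})^2}{\im\tau}.
$$
\end{lemma}

\begin{proof}
The odd Jacobi theta function $\vartheta(z,\tau)$ is holomorphic on $\C\times\HH$. Its zeros in $z$ are simple and are the points of $\Z+\Z\tau$, and it satisfies
$$
\vartheta(z+1,\tau)=-\vartheta(z,\tau),\qquad\vartheta(z+\tau,\tau)=-e^{-\pi i\tau-2\pi iz}\vartheta(z,\tau).
$$
Since $X$ has double poles at the lattice points and no others, $\Theta=(\vartheta^2,X\vartheta^2)$ is a holomorphic map to $\C^2\setminus\{0\}$. The continuous function
$$
\log\|\Theta(z,\tau)\|-2\pi\frac{(\im z)^2}{\im\tau}
$$
is invariant under $z\mapsto z+1$. It is also invariant under $z\mapsto z+\tau$, which adds $4\pi\im z+2\pi\im\tau$ to each of the two terms. Hence it is bounded on $\C\times U$.

Put $F_N(\tau)=\Theta(z_{\bo{a}_N}(\tau),\tau)$. Then $f_N=F_{N,1}/F_{N,0}$ and, uniformly on $U$,
$$
\log\|F_N\|=2\pi N^2\frac{(\im z_{\bo{w}})^2}{\im\tau}+O(N).
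$$
By \eqref{degree} we have $\deg f_N=q(\bo{w})N^2+O(N)$, with $q(\bo{w})>0$, and both claims follow.
\end{proof}

We also need two identities. The first is the usual formula for the Betti form, and the second is the equation of Mok and To mentioned in the introduction.

\begin{lemma}\label{lemidentities}
For every $\bo{w}\in\R^n$ we have, on $U$,
$$
\Delta\frac{(\im z_{\bo{w}})^2}{\im\tau}=\frac{2|\theta_{\bo{w}}|^2}{\im\tau}
\qquad\text{and}\qquad
(\tau-\overline\tau)\frac{\partial\theta_{\bo{w}}}{\partial\overline\tau}=\overline{\theta_{\bo{w}}}.
$$
\end{lemma}

\begin{proof}
We drop the index and write $\partial$, $\overline\partial$ for $\partial/\partial\tau$, $\partial/\partial\overline\tau$. The real function $v=(z-\overline z)/(\tau-\overline\tau)$ satisfies $\partial v=\theta/(\tau-\overline\tau)$, and therefore $\overline\partial v=-\overline\theta/(\tau-\overline\tau)$. As $\theta+v$ is holomorphic, $\overline\partial\theta=-\overline\partial v$, which is the second identity. For the first,
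$$
\Delta(v^2\im\tau)=4\,\overline\partial\left(\frac{2v\theta+v^2}{2i}\right)=\frac{4\,\theta\,\overline\partial v}{i}=\frac{2|\theta|^2}{\im\tau}.
$$
\end{proof}

\section{Heights near a plane of relations}\label{secheight}

We turn to assumption (A), for which we use two standard facts. First, for $\alpha\in\Qbar\setminus\{0,1\}$, the N\'eron--Tate height $\widehat h(P)=\lim_m4^{-m}h(X(2^mP))$ is a non-negative quadratic form on $E_\alpha(\Qbar)$, and
\begin{equation}\label{zimmer}
\left|\widehat h(P)-h(X(P))\right|\leq\gamma_1(1+h(\alpha))
\end{equation}
with an absolute constant $\gamma_1$; see \cite{Zimmer}. Here $h(\infty)=0$. Second, for a fixed $f\in\Qbar(B)$ and for $t\in B(\Qbar)$,
\begin{equation}\label{quasi}
h(f(t))=O\left(1+h(\lambda(t))\right),\qquad\text{and}\qquad
\frac{h(f(t))}{h(\lambda(t))}\to\frac{\deg f}{\deg\lambda}\quad\text{as }h(\lambda(t))\to\infty.
\end{equation}
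This is the quasi-equivalence of heights on a curve; see \cite{HS}, Section B.3.

Let $B'$ be the set of points of $B(\C)$ at which $P_1,\dots,P_n$ satisfy two independent relations. Each of them is a pole of some $x_{\bo{a}}\in k(B)$, and so is algebraic. The boundedness of the height in the next lemma is a case of Silverman's theorem \cite{Sil83}, but it comes out of the argument at no extra cost.

\begin{lemma}\label{lemplane}
Suppose that $B'$ is infinite. Then there are distinct points $t_1,t_2,\ldots\in B'$ of bounded height, a two-dimensional subspace $W\subseteq\R^n$ and a constant $\gamma$ with the following property. For every non-zero $\bo{a}\in\Z^n$ with $\dist(\bo{a},W)\leq\sqrt n$, we have $h(x_{\bo{a}}(t_l))\leq\gamma$ for all $l$ large enough in terms of $\bo{a}$.
\end{lemma}

\begin{proof}
Take distinct points $t_l\in B'$, and let $W_l\subseteq\R^n$ be the plane spanned by two independent relations at $t_l$. After passing to a subsequence, orthonormal bases of the $W_l$ converge to an orthonormal basis of a plane $W$.

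Put $H_l=1+h(\lambda(t_l))$. The function $\bo{a}\mapsto\widehat h(P_{\bo{a}}(t_l))/H_l$ extends to a positive semidefinite quadratic form on $\R^n$. Its square root is a seminorm $|\cdot|_l$, which vanishes on $W_l$. By \eqref{zimmer} and by \eqref{quasi} for $x_1,\dots,x_n$, these seminorms are bounded on the standard basis, independently of $l$. Therefore
$$
|\bo{a}|_l\leq\gamma_2\dist(\bo{a},W_l)
$$
for all $\bo{a}$ and $l$. If $\bo{a}$ is as in the statement, then $\dist(\bo{a},W_l)\leq2\sqrt n$ for large $l$. For such $l$, \eqref{zimmer} gives
\begin{equation}\label{small}
h(x_{\bo{a}}(t_l))\leq\gamma_3H_l,\qquad\text{where }\gamma_3=\gamma_1+4n\gamma_2^2.
\end{equation}

There are infinitely many such $\bo{a}$, so by \eqref{degree} one of them has $\deg x_{\bo{a}}>\gamma_3\deg\lambda$. Comparing \eqref{small} with the limit in \eqref{quasi} for this $\bo{a}$, we see that no subsequence of $(H_l)$ tends to infinity. Thus the $H_l$ are bounded. By \eqref{quasi} for the coordinates of $B$, so are the $h(t_l)$. We can take $\gamma=\gamma_3\sup_lH_l$.
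\end{proof}

\section{Proof of Theorem \ref{mainthm}}

Since $\cC\setminus B$ is finite, it suffices to show that $B'$ is finite. Suppose that it is not, and take $(t_l)$ and $W$ from Lemma \ref{lemplane}. We pass to a subsequence along which the $\mu_{t_l}$ converge to a measure $\mu$. By \eqref{mass}, one of the discs $U$ of Section \ref{seclog} has $\mu(U)>0$.

Let $\bo{w}\in W\setminus\{0\}$, and let $\bo{a}_N$ be an integer vector nearest to $N\bo{w}$. The functions $f_N=x_{\bo{a}_N}$, for $N$ large, satisfy (A) by Lemma \ref{lemplane}. By Lemma \ref{lempotential}, their degrees tend to infinity and they satisfy (B). Proposition \ref{propequi} and the first identity of Lemma \ref{lemidentities} then give
\begin{equation}\label{density}
q(\bo{w})\,\mu=\frac{2|\theta_{\bo{w}}|^2}{\im\tau}\,dA\qquad\text{on }U.
\end{equation}
The measure $\mu$ here is the same for all $\bo{w}$.

Choose a basis $\bo{w}_1,\bo{w}_2$ of $W$ that is orthonormal for $q$, and write $\theta_1,\theta_2$ for $\theta_{\bo{w}_1},\theta_{\bo{w}_2}$. We apply \eqref{density} to $\bo{w}_1$, $\bo{w}_2$ and $\bo{w}_1+\bo{w}_2$. The densities are continuous, so
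$$
|\theta_1|^2=|\theta_2|^2=\tfrac12|\theta_1+\theta_2|^2
$$
everywhere on $U$. As $\mu(U)>0$, there is a smaller disc on which $\theta_1$ has no zero. There, the quotient $\theta_2/\theta_1$ has absolute value 1 and real part 0. By continuity,
$$
\theta_2=\varepsilon\,\theta_1\qquad\text{for a constant }\varepsilon\in\{i,-i\}.
$$
Applying $(\tau-\overline\tau)\,\partial/\partial\overline\tau$ to this equation and using the second identity of Lemma \ref{lemidentities}, we get $\overline{\theta_2}=\varepsilon\,\overline{\theta_1}$. Taking its complex conjugate instead, we get $\overline{\theta_2}=-\varepsilon\,\overline{\theta_1}$. Hence $\theta_1=0$ on the smaller disc. This contradiction proves Theorem \ref{mainthm}. \qed

\end{document}
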